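\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf\Large Gagliardo--Nirenberg Inequalities on Ball Banach Function
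Spaces: Endpoint Pointwise Estimates, Optimal Target Lattices, and a Testing
Principle
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 26D10;
Secondary 46E35, 42B25, 42B35.
\endgraf \emph{Key words and phrases}. Gagliardo--Nirenberg inequality,
pointwise estimate, ball Banach function space,
Calder\'on--Lozanovski\u{\i} space, two-weight inequality, wavelet.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
The usual pointwise Gagliardo--Nirenberg estimates involve the
Hardy--Littlewood maximal operator, and so they fail to reach spaces close to
$L^1$. We show that this operator can be replaced by a smaller one, in which
the cubes have to share the mass of the function. The new operator still
averages over cubes, but it is a contraction on $L^1$. When the highest
derivative has order at least two, both maximal functions can be replaced, for
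integer and for fractional intermediate orders. In order one, either of them
can be replaced, but not both. This solves a problem of P.~Hu, Y.~Li, D.~Yang,
and W.~Yuan. For a class of ball Banach function spaces that includes
$A_1$-weighted $L^1$ spaces, Morrey spaces of exponent one, and variable
Lebesgue spaces whose exponent touches one, we deduce that the
Gagliardo--Nirenberg inequality holds with a target lattice if and only if this
lattice contains the Calder\'on--Lozanovski\u{\i} product. No rearrangement
invariance is needed. We also obtain two-weight inequalities under the plain
Muckenhoupt condition. Finally, if the maximal operator is bounded on the
associate spaces, then a multiplicative inequality with any exponent
$\theta\in(0,1)$ and any lower semicontinuous seminorm on the left-hand side is
equivalent to an inequality for finite wavelet sums in terms of the moduli of
their coefficients.}
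\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Inequalities of Gagliardo--Nirenberg type control an intermediate derivative of
a function by the function itself and by a derivative of higher order. For
Lebesgue norms they are due to Gagliardo \cite{Gag59} and Nirenberg
\cite{Nir59}, and Brezis and Mironescu \cite{BM18} determined which of their
fractional versions are true. For most other norms they are derived from the
estimate
\begin{align}\label{eq-KMS}
|\nabla^jf|\lesssim[M(f)]^{1-\frac jk}\left[M(|\nabla^kf|)\right]^{\frac jk},
\qquad 1\le j<k,
\end{align}
of Ka{\l}amajska \cite{Kal94} and of Maz'ya and Shaposhnikova \cite{MS99}, where
$M$ is the Hardy--Littlewood maximal operator. If $M$ is bounded on two function
lattices $X$ and $Y$, then \eqref{eq-KMS} gives
\begin{align}\label{eq-GNint}
\|\nabla^jf\|_Z\lesssim\|f\|_X^{1-\frac jk}\|\nabla^kf\|_Y^{\frac jk},
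\end{align}
with $Z$ the Calder\'on--Lozanovski\u{\i} product $X^{1-j/k}Y^{j/k}$.

Hu, Li, Yang, and Yuan \cite{HLYY26} recently developed the fractional
counterpart of this method on ball Banach function spaces. They also proved that
the product is the smallest target when all the spaces are rearrangement
invariant. Their norm inequalities again require the boundedness of $M$. This
excludes $L^1$, its weighted versions, Morrey spaces of exponent one, and
variable exponents that reach the value one. In \cite[Remark 1.4(iii)]{HLYY26}
they ask for a pointwise principle that survives at the endpoint.

For integer orders, Le\'snik, Roskovec, and Soudsk\'y \cite{LRS25} found such a
principle for $j=1$ and $k=2$, and deduced \eqref{eq-GNint} for all
rearrangement invariant spaces. Hor\'ak, Soudsk\'y, and \v Sim\r unkov\'a
\cite{HSS26} extended the pointwise estimate to $k=j+1$. In both works the
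averages are taken over irregular sets built from the level sets of a
derivative, and it is rearrangement invariance that makes these averages
bounded. What happens without it is the subject of \cite[Problem 1]{HSS26}. The
closest endpoint results for general lattices are built on a single weight or a
single space: see \cite{HLYY25} for the diagonal case $X=Y$, and \cite{LYYZZ24}
for interpolation between a weighted space $W^{1,1}$ and Besov spaces with the
same $A_1$ weight. Inequalities with different Muckenhoupt weights and exponents
larger than one are in \cite{DD23}.

In this article we give a pointwise principle that uses only averages over cubes
and holds at the endpoint. It solves the problem in \cite{HLYY26} in the
generality of that paper. We then use it to determine all the target lattices,
and to reduce multiplicative inequalities with an arbitrary exponent to a
discrete test.

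We need some notation. For $k\in\mathbb N$, $s\in(0,1)$, and $q\in[1,\infty)$,
let
\begin{align*}
\fD^{s,k}_q(f)(x):=\left[\int_{\R^n}
\frac{|\Delta_h^kf(x)|^q}{|h|^{n+skq}}\,dh\right]^{\frac1q},
\qquad
\Delta^k_hf(x):=\sum_{l=0}^k(-1)^{k-l}\binom klf(x+lh).
\end{align*}
We write $\av{g}_Q:=\fint_Qg$ and $\ell_Q$ for the edge length of a cube $Q$.
For $p\in[1,\infty)$, let
\begin{align*}
M_p(f)(x):=\sup_{Q\ni x}\av{|f|^p}_Q^{\frac1p}
\quad\text{and}\quad
M_p^\sharp(f)(x):=\sup_{Q\ni x}\inf_{c\in\R}\av{|f-c|^p}_Q^{\frac1p},
\end{align*}
with the index omitted when $p=1$. Let $\DD$ be the union of the $3^n$ shifted
dyadic grids
\begin{align*}
\left\{2^m\left[z+[0,1)^n+(-1)^m\nu\right]:m\in\Z,\ z\in\Z^n\right\},
\qquad \nu\in\left\{0,\tfrac13,\tfrac23\right\}^n.
\end{align*}
Every cube lies in a cube of $\DD$ that is at most six times as long; see
\cite[Lemma 2.3]{HLYY26}.

An \emph{allocation} is a family $\Psi=\{\psi_Q\}_{Q\in\DD}$ of measurable
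functions such that $0\le\psi_Q\le\one_Q$ and $\sum_Q\psi_Q\le1$ almost
everywhere. Its \emph{allocated maximal operator} is
\begin{align*}
M_{\Psi,p}(g)(x):=\sup_{Q\in\DD,\,Q\ni x}
\left(\fint_Q\psi_Q|g|^p\right)^{\frac1p},
\qquad M_\Psi:=M_{\Psi,1}.
\end{align*}
The model case is $\psi_Q=\one_{G_Q}$ with pairwise disjoint sets
$G_Q\subset Q$, where each point contributes to at most one average. Bounding
the supremum by a sum, we see that, for every $w\ge0$,
\begin{align}\label{eq-FS}
M_\Psi(g)\le M(g)
\quad\text{and}\quad
\int_{\R^n}M_\Psi(g)w\le\sum_Q\av w_Q\int_Q\psi_Q|g|\le\int_{\R^n}|g|M(w).
\end{align}
In particular, $M_\Psi$ is a contraction on both $L^1$ and $L^\infty$.

Our first main result is as follows. Its condition on the parameters is
\begin{align}\label{eq-range}
n\left(\frac{1-s}{p_1}+\frac s{p_2}-\frac1q\right)<sk.
\end{align}
It always holds when $q=1$.

\begin{theorem}\label{thm-point}
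Let $k\ge2$, and let $s\in(0,1)$ and $p_1,p_2,q\in[1,\infty)$ satisfy
\eqref{eq-range}. For any $f\in W^{k,1}_\loc$ with
$M^\sharp(f)\not\equiv\infty$, there exists an allocation $\Psi$ such that,
almost everywhere,
\begin{align}\label{eq-point}
\fD^{s,k}_q(f)\lesssim
\left[\min\left\{M_{\Psi,p_1}(f),M^\sharp_{p_1}(f)\right\}\right]^{1-s}
\left[M_{\Psi,p_2}(|\nabla^kf|)\right]^s
\end{align}
and, for any integer $1\le j<k$,
\begin{align}\label{eq-pointint}
|\nabla^jf|\lesssim
\left[\min\left\{M_\Psi(f),M^\sharp(f)\right\}\right]^{1-\frac jk}
\left[M_\Psi(|\nabla^kf|)\right]^{\frac jk}.
\end{align}
The implicit constants depend only on $n$, $k$, $s$, $p_1$, $p_2$, and $q$.
\end{theorem}

Estimate \eqref{eq-point} is false for $k=1$; see Proposition \ref{pro-k1}. In
that case either one of the two factors can be allocated.

\begin{theorem}\label{thm-one}
Let $s\in(0,1)$ and $p_1,p_2,q\in[1,\infty)$ satisfy \eqref{eq-range} with
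$k=1$, and let $f\in W^{1,1}_\loc$.
\begin{enumerate}[{\rm(i)}]
\item There exists an allocation $\Psi$ such that, almost everywhere,
\begin{align*}
\fD^{s,1}_q(f)\lesssim[M_{\Psi,p_1}(f)]^{1-s}[M_{p_2}(|\nabla f|)]^s.
\end{align*}
\item Let $\kappa\in(1,\infty)$, and assume that $\fint_{B(0,R)}|f|\to0$ as
$R\to\infty$. There exist an allocation $\Psi$ and a function $U\ge0$ such that
$\fD^{s,1}_q(f)\lesssim U^{1-s}[M_{\Psi,p_2}(|\nabla f|)]^s$ almost everywhere
and, for every $w\ge0$,
\begin{align}\label{eq-U}
\int_{\R^n}U^{p_1}w\lesssim\int_{\R^n}|f|^{p_1}M_\kappa(w).
\end{align}
\end{enumerate}
The implicit constants depend only on $n$, $s$, $p_1$, $p_2$, $q$, and $\kappa$.
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item Since $M_{\Psi,p}\le M_p$, Theorem \ref{thm-point} strengthens
\eqref{eq-KMS} and, for each fixed $s$, the pointwise estimate
\cite[Theorem 1.1(i)]{HLYY26} with $k\ge2$. Unlike \cite{HLYY26}, we do not
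follow the behavior of the constants as $s\to0^+$ or $s\to1^-$.
\item The function $U$ in Theorem \ref{thm-one}(ii) also reaches the endpoint:
taking $w=1$ in \eqref{eq-U} gives $\|U\|_{L^{p_1}}\lesssim\|f\|_{L^{p_1}}$.
\end{enumerate}
\end{remark}

The proofs start from the error $e_Q$ of best polynomial approximation to $f$ on
$Q$, as in the theory of DeVore and Sharpley \cite{DS84}. In general the numbers
$e_Q$ cannot be paid for by disjoint portions of $|f|$, nor the numbers
$\ell_Q^{-k}e_Q$ by disjoint portions of $|\nabla^kf|$. We therefore pass to the
\emph{decrement} $a_Q$, the amount by which the error drops when $Q$ is
subdivided. The decrements telescope, so they can be paid for by $|f|$. We then
sort the cubes by the ratio of $a_Q$ to the largest decrement of an ancestor.
When $k\ge2$, each of the resulting classes can be paid for by $|\nabla^kf|$.

This last step is Lemma \ref{lem-grad}. It is a local form, with a variable
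threshold, of the weak type inequality of Cohen, Dahmen, Daubechies, and DeVore
\cite{CDDD03}. Its use of the coarea formula and of the isoperimetric inequality
comes from \cite{CDPX99,CDDD03}, and related packing estimates appear in
\cite{LYYZZ24,Wei22}. We also use the passage from Carleson to sparse families
\cite{Han18,LN19}, Hedberg's splitting of scales \cite{Hed72}, and, for $k=1$, a
variant of Maz'ya's truncation method \cite{Maz11}.

We turn to norm inequalities. A \emph{ball Banach function space} (for short,
\emph{BBF space}) is a Banach lattice $X$ of measurable functions on $\R^n$ that
has the Fatou property, contains $\one_B$, and restricts continuously to
$L^1(B)$ for every ball $B$; see \cite{SHYY17}. Its associate space $X'$ is
again a BBF space, and $\|f\|_X=\sup\{\int|fw|:\|w\|_{X'}\le1\}$. We put
$\|f\|_{X^p}:=\|\,|f|^p\|_X^{1/p}$ and
\begin{align*}
\|h\|_{X^{1-s}Y^s}:=\inf\left\{\|u\|_X^{1-s}\|v\|_Y^s:
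u,v\ge0,\ |h|\le u^{1-s}v^s\right\}.
\end{align*}
The space $\dot W^{k,Y}$ consists of all $f\in W^{k,1}_\loc$ with
$|\nabla^kf|\in Y$.

\begin{definition}
Let $p\in[1,\infty)$. A BBF space $X$ is \emph{$p$-admissible} if the operators
$M_{\Psi,p}$ are bounded on $X$ uniformly in $\Psi$. It is \emph{admissible} if
it is $1$-admissible.
\end{definition}

By Proposition \ref{pro-adm}, $X$ is admissible if $M$ is bounded on $X$, if $M$
is bounded on $X'$, or if $X$ is rearrangement invariant.

\begin{theorem}\label{thm-norm}
Let $X$, $Y$, and $Z$ be BBF spaces.
\begin{enumerate}[{\rm(i)}]
\item Let $k\in\mathbb N$, $s\in(0,1)$, and $p_1,p_2,q\in[1,\infty)$ satisfy
\eqref{eq-range}. Let $X$ be $p_1$-admissible and $Y$ be $p_2$-admissible. If
$k=1$, assume in addition either that $M_{p_2}$ is bounded on $Y$, or that
$X^{1/p_1}$ is a BBF space and $M$ is bounded on $(X^{1/p_1})'$. Then
\begin{align}\label{eq-GN}
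\left\|\fD^{s,k}_q(f)\right\|_Z\lesssim\|f\|_X^{1-s}\|\nabla^kf\|_Y^s
\end{align}
holds for all $f\in X\cap\dot W^{k,Y}$ if and only if
$X^{1-s}Y^s\hookrightarrow Z$.
\item Let $1\le j<k$ be integers, and let $X$ and $Y$ be admissible. Then
\eqref{eq-GNint} holds for all $f\in X\cap\dot W^{k,Y}$ if and only if
$X^{1-j/k}Y^{j/k}\hookrightarrow Z$.
\item Let $k\ge2$, $s\in(0,1)$, and $p_2,q\in[1,\infty)$ satisfy
$n(\frac s{p_2}-\frac1q)<sk$, and let $Y$ be $p_2$-admissible. Then
$\|\fD^{s,k}_q(f)\|_Z\lesssim\|f\|_{\rm BMO}^{1-s}\|\nabla^kf\|_Y^s$
holds for all $f\in{\rm BMO}\cap\dot W^{k,Y}$ if and only if
$Y^{1/s}\hookrightarrow Z$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item Theorem \ref{thm-norm} extends \cite[Theorem 1.9]{HLYY26} in two
directions. The operator $M$ need not be bounded on $X$ or on $Y$, and the
target is optimal among all BBF spaces. For rearrangement invariant spaces, the
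sufficiency in (ii) is contained in \cite[Theorem 1.1]{LRS25}, and the necessity
of the embeddings is \cite[Theorem 4.1]{HLYY26}; see also \cite{LRS23}.
\item Part (ii) is a positive answer, on admissible spaces, to the full-gradient
version of \cite[Problem 1]{HSS26}. Some hypothesis on the spaces is
unavoidable, by Proposition \ref{pro-nohyp}. We do not claim that admissibility
is necessary.
\item Theorem \ref{thm-point} gives more than Theorem \ref{thm-norm} records. It
yields two-weight inequalities under the Muckenhoupt condition alone, and these
do not follow from \eqref{eq-KMS} even for exponents larger than one; see
Theorem \ref{thm-two}.
\end{enumerate}
\end{remark}

So far the interpolation exponent has been the ratio of the two orders of
smoothness. Our last main result allows every exponent $\theta\in(0,1)$, and
hence covers inequalities of Sobolev type, and it allows an almost arbitrary
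left-hand side. Fix a system of compactly supported Daubechies wavelets
$\varphi^{(1)},\dots,\varphi^{(2^n-1)}$ of class $C^k$ that annihilate the
polynomials of degree less than $k$; see \cite{Dau92}. Let $I$ run through the
standard dyadic cubes, each repeated $2^n-1$ times. Let
$\varphi_I:=\varphi^{(i)}((\cdot-z_I)/\ell_I)$ for the $i$-th copy, where $z_I$
is the lower corner of $I$.

\begin{theorem}\label{thm-test}
Let $k\in\mathbb N$ and $\theta\in(0,1)$, and let $X$ and $Y$ be BBF spaces such
that $M$ is bounded on $X'$ and on $Y'$. Let $\cN:L^1_\loc\to[0,\infty]$ be
absolutely homogeneous, subadditive, and lower semicontinuous with respect to
convergence in $L^1_\loc$. Then the following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item For all $f\in X\cap\dot W^{k,Y}$,
$\cN(f)\lesssim\|f\|_X^{1-\theta}\|\nabla^kf\|_Y^\theta$.
\item For all finitely supported sequences $\{c_I\}$,
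\begin{align*}
\cN\left(\sum_Ic_I\varphi_I\right)\lesssim
\left\|\sum_I|c_I|\one_I\right\|_X^{1-\theta}
\left\|\sum_I\ell_I^{-k}|c_I|\one_I\right\|_Y^\theta.
\end{align*}
\item The inequality in {\rm(ii)} holds with both sums on its right-hand side
replaced by suprema over $I$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item By Fatou's lemma, one may take $\cN(f)=\|f\|_Z$ or
$\cN(f)=\|\fD^{\sigma,m}_q(f)\|_Z$, for any BBF space $Z$ and any $\sigma$, $m$,
and $q$.
\item Let $X=L^1(w_1)$ and $Y=L^1(w_2)$ with $w_1,w_2\in A_1$. By subadditivity
and H\"older's inequality, (ii) then reduces to the test
$\cN(\varphi_I)\lesssim w_1(I)^{1-\theta}[\ell_I^{-k}w_2(I)]^\theta$ on single
wavelets.
\item The point of the theorem is that $X$ and $\dot W^{k,Y}$ need not have
wavelet characterizations. Its prototypes are the interpolation theorems for
$BV$ and $W^{1,1}$ in \cite{CDPX99,CDDD03}, and their one-weight version in
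\cite{LYYZZ24}. The equivalence of (ii) and (iii) is in the spirit of Oru's
lemma; see \cite{BM01}.
\end{enumerate}
\end{remark}

The article is organized as follows. Theorems \ref{thm-point} and \ref{thm-one}
are proved in Section \ref{sec-point}, Theorem \ref{thm-norm} in Section
\ref{sec-norm}, and Theorem \ref{thm-test} in Section \ref{sec-test}. Section
\ref{sec-sharp} discusses the sharpness of the assumptions, and Section
\ref{sec-app} treats specific spaces.

We close with some conventions. All functions are real-valued, all cubes have
edges parallel to the axes, and $\Z_+:=\mathbb N\cup\{0\}$. We write
$A\lesssim B$ if $A\le CB$ with $C$ independent of the functions, cubes, and
summation indices involved, and $A\sim B$ if $A\lesssim B\lesssim A$. In a
pointwise estimate, a product is read as $\infty$ as soon as one factor is
infinite. For a weight $w$, we put $w(E):=\int_Ew$ and
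$\|f\|_{L^r(w)}:=(\int|f|^rw)^{1/r}$. The cube $\lambda Q$ has the same center
as $Q$ and edge length $\lambda\ell_Q$.

\section{Proofs of Theorems \ref{thm-point} and \ref{thm-one}}\label{sec-point}

In this section, an inclusion between cubes of $\DD$ always refers to cubes of
the same grid. For $N\in\Z_+$, let $\cD_N(Q)$ be the set of the $2^{Nn}$
descendants of $Q$ of edge length $2^{-N}\ell_Q$, and let $Q^{(N)}$ be the
ancestor of $Q$ of edge length $2^N\ell_Q$. For a nonnegative family
$\alpha=\{\alpha_Q\}$, let
\begin{align*}
(\E_N\alpha)_Q:=2^{-Nn}\sum_{P\in\cD_N(Q)}\alpha_P
\quad\text{and}\quad
\alpha_Q^*:=\sup_{R\supset Q}\alpha_R.
\end{align*}
Then $\E_N\E_{N'}=\E_{N+N'}$. Given $f\in W^{k,1}_\loc$, let $\pi_Q$ be a best
approximation to $f$ in $L^1(Q)$ by polynomials of degree less than $k$, and
define
\begin{align*}
e_Q:=\av{|f-\pi_Q|}_Q
\quad\text{and}\quad
e_{Q,q}:=\sum_{N\in\Z_+}(\E_Ne^q)_Q^{\frac1q}.
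\end{align*}
Note that $e_Q\le e_{Q,q}$. Both theorems follow from the next estimate.

\begin{proposition}\label{pro-osc}
Let $k\in\mathbb N$, $p_1,p_2,q\in[1,\infty)$, and $f\in W^{k,1}_\loc$. Let
$0<s_0<s_1<1$, and assume that \eqref{eq-range} holds for $s=s_0$ and for
$s=s_1$. In each of the cases below, there exist an allocation $\Psi$ and
functions $U$ and $V$ as described such that
\begin{align}\label{eq-osc}
e_{Q,q}\lesssim\ell_Q^{tk}U(x)^{1-t}V(x)^t
\quad\text{for all }t\in\{s_0,s_1\},\ Q\in\DD,\text{ and }x\in Q.
\end{align}
\begin{enumerate}[{\rm(i)}]
\item If $k\ge2$ and $M^\sharp(f)\not\equiv\infty$, then
$U=\min\{M_{\Psi,p_1}(f),M_{p_1}^\sharp(f)\}$ and
$V=M_{\Psi,p_2}(|\nabla^kf|)$.
\item If $k=1$, then $U=M_{\Psi,p_1}(f)$ and $V=M_{p_2}(|\nabla f|)$.
\item If $k=1$, $\kappa\in(1,\infty)$, and $\fint_{B(0,R)}|f|\to0$ as
$R\to\infty$, then $U$ satisfies \eqref{eq-U} and $V=M_{\Psi,p_2}(|\nabla f|)$.
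\end{enumerate}
\end{proposition}

We first deduce the theorems from Proposition \ref{pro-osc}. For this we need a
standard telescoping estimate; compare \cite{DS84} and \cite[Section 2]{HLYY26}.

\begin{lemma}\label{lem-tel}
Let $k\in\mathbb N$, $s\in(0,1)$, $q\in[1,\infty)$, and $f\in W^{k,1}_\loc$.
Then, almost everywhere,
\begin{align}\label{eq-tel}
\fD^{s,k}_q(f)\lesssim\sum_{Q\in\DD}\ell_Q^{-sk}e_Q\one_Q
+\left[\sum_{Q\in\DD}\left(\ell_Q^{-sk}e_{Q,q}\right)^q\one_Q\right]^{\frac1q}
\lesssim\sum_{Q\in\DD}\ell_Q^{-sk}e_{Q,q}\one_Q.
\end{align}
If $M^\sharp(f)\not\equiv\infty$ and $1\le j<k$, then
$|\nabla^jf|\lesssim\sum_{Q\in\DD}\ell_Q^{-j}e_Q\one_Q$ almost everywhere.
\end{lemma}

\begin{proof}
Let $0\le j<k$. All norms on the polynomials of degree less than $k$ are
equivalent. Hence, for any $P\in\cD_1(Q)$,
\begin{align}\label{eq-child}
\sup_P|\nabla^j(\pi_P-\pi_Q)|\lesssim\ell_Q^{-j}\av{|\pi_P-\pi_Q|}_P
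\lesssim\ell_Q^{-j}e_Q.
\end{align}
By the Poincar\'e inequality, there is a polynomial $\pi$ of degree less than
$k$ such that
$\av{|\nabla^i(f-\pi)|}_P\lesssim\ell_P^{k-i}\av{|\nabla^kf|}_P$ for
$0\le i<k$. Then $\av{|\pi-\pi_P|}_P\lesssim\ell_P^k\av{|\nabla^kf|}_P$, so the
same bounds hold with $\pi_P$ in place of $\pi$. Thus, for $x\in P$,
\begin{align*}
|\nabla^j\pi_P(x)-\nabla^jf(x)|
\lesssim\av{|\nabla^j\pi_P-\nabla^jf(x)|}_P
\lesssim\ell_P^{k-j}\av{|\nabla^kf|}_P+\av{|\nabla^jf-\nabla^jf(x)|}_P.
\end{align*}
For almost every $x$, this tends to zero as $P$ shrinks to $x$. Summing
\eqref{eq-child}, we obtain
\begin{align}\label{eq-chain}
|\nabla^j(f-\pi_Q)|\lesssim\sum_{P\subset Q}\ell_P^{-j}e_P\one_P
\quad\text{almost everywhere on }Q.
\end{align}
If $j\ge1$, then
$\sup_Q|\nabla^j\pi_Q|\lesssim\ell_Q^{-j}\inf_c\av{|f-c|}_Q$. When
$M^\sharp(f)\not\equiv\infty$, this tends to zero along the ancestors of any
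cube. This proves the last assertion.

By \eqref{eq-chain} with $j=0$ and Minkowski's inequality,
$\av{|f-\pi_Q|^q}_Q^{1/q}\lesssim e_{Q,q}$. Fix $x$ at which \eqref{eq-chain}
with $j=0$ holds for all $Q\ni x$. For $m\in\Z$, choose $Q_m\in\DD$ that
contains $B(x,k2^{m+1})$ and has $\ell_{Q_m}\sim2^m$. Since
$\Delta_h^kf=\Delta_h^k(f-\pi_{Q_m})$, we have
\begin{align*}
\left[\int_{2^m\le|h|<2^{m+1}}
\frac{|\Delta_h^kf(x)|^q}{|h|^{n+skq}}\,dh\right]^{\frac1q}
\lesssim\ell_{Q_m}^{-sk}\left[\sum_{P\subset Q_m}e_P\one_P(x)+e_{Q_m,q}\right].
\end{align*}
Each cube equals $Q_m$ for a bounded number of $m$, and
$\sum_{Q\supset P}\ell_Q^{-sk}\lesssim\ell_P^{-sk}$. Taking the $\ell^q$ norm in
$m$ gives \eqref{eq-tel}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm-point} and \ref{thm-one}]
Condition \eqref{eq-range} is open in $s$, so we can apply Proposition
\ref{pro-osc} with some $s_0<s<s_1$. Suppose that $U(x),V(x)\in(0,\infty)$. Use
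\eqref{eq-osc} with $t=s_0$ when $\ell_Q^k\ge U(x)/V(x)$, and with $t=s_1$
otherwise. Summing two geometric series, we find that
\begin{align}\label{eq-sum}
\sum_{Q\in\DD}\ell_Q^{-sk}e_{Q,q}\one_Q(x)\lesssim U(x)^{1-s}V(x)^s.
\end{align}
For the other values of $U(x)$ and $V(x)$, this is immediate from
\eqref{eq-osc}. Together with \eqref{eq-tel}, it proves \eqref{eq-point} and
Theorem \ref{thm-one}. Taking $p_1=p_2=q=1$ and $s=j/k$ gives
\eqref{eq-pointint} in the same way.

Finally, if $\Psi$ is the arithmetic mean of allocations $\Psi_1,\dots,\Psi_L$,
then $M_{\Psi_i,p}\le L^{1/p}M_{\Psi,p}$. So one allocation serves for
\eqref{eq-point} and for all $j$ in \eqref{eq-pointint}.
\end{proof}

It remains to prove Proposition \ref{pro-osc}. By the last observation, and by
taking the maximum of finitely many functions $U$, it suffices to treat one grid
$\cD$. We fix it for the rest of this section.

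\begin{definition}
Let $g\ge0$ be measurable. A nonnegative family $\{\alpha_Q\}_{Q\in\cD}$ is
\emph{$g$-packed with constant $A$} if there is an allocation such that
$\alpha_Q\le A\av{\psi_Qg}_Q$ for all $Q\in\cD$. A family indexed by a subset of
$\cD$ is extended by zero.
\end{definition}

\begin{lemma}\label{lem-calc}
\begin{enumerate}[{\rm(i)}]
\item If $\alpha^i$ is $g$-packed with constant $A_i>0$ and
$\sum_iA_i<\infty$, then $\sum_i\alpha^i$ is $g$-packed with constant
$\sum_iA_i$.
\item If $\alpha$ is $g$-packed with constant $A$, then so is $\E_N\alpha$ for
any $N\in\Z_+$. Moreover, $\{\alpha_Q^p\}$ is $g^p$-packed with constant $A^p$
for any $p\in[1,\infty)$.
\item If $g\in L^1_\loc$ and $\sum_{P\subset Q}\alpha_P|P|\le\int_Qg$ for all
$Q\in\cD$, then $\alpha$ is $g$-packed with constant $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the convex combination of the allocations with weights
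proportional to $A_i$. For the first part of (ii), use the allocation
$\{\sum_{P\in\cD_N(Q)}\psi_P\}_Q$. The second part follows from Jensen's
inequality and $\psi_Q^p\le\psi_Q$.

Part (iii) is well known \cite{Han18,LN19}, and we recall the argument. For a
finitely supported family, treat the cubes in order of increasing size. Suppose
that $\psi_P$ has been chosen, with $\int\psi_Pg=\alpha_P|P|$, for all
$P\subsetneq Q$. Then
$\int_Q(1-\sum_{P\subsetneq Q}\psi_P)g\ge\alpha_Q|Q|$. So we can take for
$\psi_Q$ a multiple of $(1-\sum_{P\subsetneq Q}\psi_P)\one_Q$ by a factor in
$[0,1]$. In general, exhaust $\cD$ by finite sets and pass to weak-$*$ limits in
$L^\infty$ along a diagonal subsequence.
\end{proof}

Define the \emph{decrements} of $f$ by $a:=e-\E_1e$. They are nonnegative,
because $\pi_Q$ competes with $\pi_P$ on each $P\in\cD_1(Q)$. By the Poincar\'e
inequality,
$(\E_Ne)_Q\lesssim2^{-Nk}\ell_Q^k\av{|\nabla^kf|}_Q\to0$ as $N\to\infty$.
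Therefore
\begin{align}\label{eq-dec}
e=\sum_{N\in\Z_+}\E_Na,
\qquad\text{that is,}\qquad
\sum_{P\subset Q}a_P|P|=e_Q|Q|.
\end{align}
Since $e_Q|Q|\le\int_Q|f|$, Lemma \ref{lem-calc}(iii) shows that \emph{$a$ is
$|f|$-packed with constant $1$}.

To pack with respect to a gradient, we use the coarea formula and the relative
isoperimetric inequality in a cube (see \cite[Chapter 5]{EG15}) in the following
form. Let $g\in W^{1,1}_\loc$, $\rho>0$, and let $J\subset\R$ be a Borel set.
Assume that, for every $\tau\in J$, both $Q\cap\{g>\tau\}$ and
$Q\cap\{g\le\tau\}$ have measure at least $\rho|Q|$. Then, for any Borel
function $\omega\ge0$,
\begin{align}\label{eq-coarea}
\int_{Q\cap g^{-1}(J)}\omega(g)|\nabla g|
\gtrsim\rho^{1-\frac1n}\ell_Q^{n-1}\int_J\omega(\tau)\,d\tau.
\end{align}

\begin{lemma}\label{lem-grad}
Let $g\in W^{1,1}_\loc$ and $\cF\subset\cD$. Let $\{\lambda_Q\}_{Q\in\cF}$
satisfy $0<\lambda_Q\le\inf_c\av{|g-c|}_Q$, and assume that
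$\lambda_Q\ell_Q\ge\lambda_R\ell_R$ whenever $Q,R\in\cF$ and $Q\subset R$. Then
$\{\lambda_Q/\ell_Q\}_{Q\in\cF}$ is $|\nabla g|$-packed, with a constant
depending only on $n$.
\end{lemma}

\begin{proof}
We split $\cF$ according to the parity of $\log_2\ell_Q$. We may thus assume
that, for every $Q\in\cF$,
\begin{align}\label{eq-lac}
\sum_{R\in\cF,\,R\supsetneq Q}\lambda_R
\le\lambda_Q\sum_{m\in\mathbb N}4^{-m}=\frac{\lambda_Q}3.
\end{align}
Fix $Q\in\cF$. Let $m_Q$ be a median of $g$ on $Q$, and let
$d(\tau):=|Q\cap\{|g-m_Q|>\tau\lambda_Q\}|/|Q|$. Then
\begin{align*}
1\le\int_0^\infty d(\tau)\,d\tau\le\frac12+\sum_{j\in\Z_+}2^{j-1}d(2^{j-1}).
\end{align*}
Hence there is $j=j_Q\in\Z_+$ such that
$d(2^{j-1})\ge2\rho_j$, where
$\rho_j:=\frac14(1-2^{-1/n})2^{-j(1+1/n)}$. So at least one of the sets
$\{g>m_Q+2^{j-1}\lambda_Q\}$ and $\{g<m_Q-2^{j-1}\lambda_Q\}$ fills the fraction
$\rho_j$ of $Q$. Let $I_Q$ be $(m_Q,m_Q+2^{j-1}\lambda_Q)$ in the first case,
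and $(m_Q-2^{j-1}\lambda_Q,m_Q)$ otherwise. Since $m_Q$ is a median, the
hypothesis of \eqref{eq-coarea} holds with $\rho=\rho_j$ for every
$\tau\in I_Q$.

Now fix $j$, and let $\cF^j:=\{Q\in\cF:j_Q=j\}$. For $Q\in\cF^j$, define
\begin{align*}
J_Q:=I_Q\setminus\bigcup_{R\in\cF^j,\,R\supsetneq Q}I_R
\quad\text{and}\quad
G_Q:=Q\cap g^{-1}(J_Q).
\end{align*}
If two distinct cubes of $\cF^j$ meet, then their sets $J_Q$ are disjoint. So
the sets $G_Q$, $Q\in\cF^j$, are pairwise disjoint. By \eqref{eq-lac},
$|J_Q|\ge\frac23|I_Q|\sim2^j\lambda_Q$. Thus \eqref{eq-coarea} gives
\begin{align*}
\int_{G_Q}|\nabla g|\gtrsim
2^{-j(1+\frac1n)(1-\frac1n)}\ell_Q^{n-1}2^j\lambda_Q
=2^{j/n^2}\lambda_Q\ell_Q^{n-1}.
\end{align*}
Therefore $\{\lambda_Q/\ell_Q\}_{Q\in\cF^j}$ is $|\nabla g|$-packed with
constant $C2^{-j/n^2}$. We sum over $j$ by Lemma \ref{lem-calc}(i).
\end{proof}

In the next two lemmas we bound the decrements by geometric means of two
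families. In both of them, $s_1\in(0,1)$ is fixed and $\epsilon:=(1-s_1)/s_1$.
Note that $t\epsilon\le1-t$ for all $t\in(0,s_1]$.

\begin{lemma}\label{lem-high}
Let $k\ge2$, $f\in W^{k,1}_\loc$, and $M^\sharp(f)\not\equiv\infty$. There
exists a $|\nabla^kf|$-packed family $\beta$, with a constant depending only on
$n$, $k$, and $s_1$, such that $a_Q\le\ell_Q^{tk}(a_Q^*)^{1-t}\beta_Q^t$ for all
$Q\in\cD$ and $t\in(0,s_1]$.
\end{lemma}

\begin{proof}
Since $a_R\le\inf_c\av{|f-c|}_R$, the assumption on $M^\sharp(f)$ makes every
$a_Q^*$ finite. Let $\beta_Q:=\ell_Q^{-k}a_Q(a_Q/a_Q^*)^\epsilon$ if $a_Q>0$,
and $\beta_Q:=0$ otherwise. If $a_Q>0$, then
\begin{align*}
\ell_Q^{tk}(a_Q^*)^{1-t}\beta_Q^t
=a_Q\left(\frac{a_Q}{a_Q^*}\right)^{t\epsilon-(1-t)}\ge a_Q.
\end{align*}

We show that $\beta$ is packed. Subtracting a polynomial of degree $k-1$ from
$f$ and using the Poincar\'e inequality of order $k-1$, we find that
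\begin{align*}
a_Q\le e_Q\le C_0\ell_Q^{k-1}\max_{|\gamma|=k-1}
\inf_{c\in\R}\av{|\partial^\gamma f-c|}_Q.
\end{align*}
For $i\in\Z_+$ and $|\gamma|=k-1$, let $\cF_{i,\gamma}$ be the set of all $Q$
for which $\gamma$ attains this maximum and
$2^{-i-1}a_Q^*<a_Q\le2^{-i}a_Q^*$. For $Q\in\cF_{i,\gamma}$, put
\begin{align*}
\lambda_Q:=C_0^{-1}2^{-i-1}a_Q^*\ell_Q^{1-k}.
\end{align*}
Then $0<\lambda_Q\le\inf_c\av{|\partial^\gamma f-c|}_Q$. Moreover,
$\lambda_Q\ell_Q$ is a fixed multiple of $a_Q^*\ell_Q^{2-k}$. Because $k\ge2$,
this quantity does not decrease when $Q$ shrinks. By Lemma \ref{lem-grad}
applied to $\partial^\gamma f$, the family
$\{\lambda_Q/\ell_Q\}_{Q\in\cF_{i,\gamma}}$ is $|\nabla^kf|$-packed, uniformly
in $i$ and $\gamma$. Since $\beta_Q\lesssim2^{-i\epsilon}\lambda_Q/\ell_Q$ on
$\cF_{i,\gamma}$, Lemma \ref{lem-calc}(i) finishes the proof.
\end{proof}

\begin{lemma}\label{lem-low}
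Let $k=1$, $p_1\in[1,\infty)$, and $\kappa\in(1,\infty)$. Let
$f\in W^{1,1}_\loc$ satisfy $\fint_{B(0,R)}|f|\to0$ as $R\to\infty$. There exist
a family $\alpha$ and a $|\nabla f|$-packed family $\beta$ such that
$a_Q\lesssim\ell_Q^t(\alpha_Q^*)^{1-t}(\beta_Q^*)^t$ for all $Q\in\cD$ and
$t\in(0,s_1]$ and, for every $w\ge0$,
\begin{align}\label{eq-alpha}
\sum_{P\in\cD}\alpha_P^{p_1}w(P)\lesssim\int_{\R^n}|f|^{p_1}M_\kappa(w).
\end{align}
All the constants depend only on $n$, $p_1$, $\kappa$, and $s_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the two families.} For $i\in\Z$, let $\Omega_i:=\{|f|>2^i\}$. Let
$\mathcal R_i$ be the set of the maximal cubes $R\in\cD$ with
$|R\cap\Omega_i|>2^{-n-1}|R|$. By the decay of the averages of $|f|$, every cube
with this property lies in a maximal one. Let
\begin{align*}
\omega_i(\tau):=(2^{-i}|\tau|)^\epsilon\one_{\{|\tau|\le2^{i+1}\}}
\quad\text{and}\quad g_i:=\omega_i(f)|\nabla f|.
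\end{align*}
Then $\sum_i\omega_i\le C_1$, where $C_1$ depends only on $\epsilon$. For
$m\in\Z_+$ and each $R\in\mathcal R_i$ with $\av{g_i}_R>0$, take the maximal
cubes $P\subset R$ with $\av{g_i}_P\ge2^m\av{g_i}_R$. Let $\mathcal P_{i,m}$ be
the set of all the cubes obtained in this way. They are pairwise disjoint, and
those inside a given $R$ have total measure at most $2^{-m}|R|$. Put
$\eta:=(1-1/\kappa)/(2p_1)$ and define
\begin{align*}
\alpha_P^{p_1}:=\sum_{(i,m):\,P\in\mathcal P_{i,m}}2^{(i+m\eta)p_1}
\quad\text{and}\quad
\beta_P:=\sum_{(i,m):\,P\in\mathcal P_{i,m}}2^{-m\eta\epsilon}\av{g_i}_P.
\end{align*}
For each fixed $m$, the functions
$C_1^{-1}\sum_{i:\,P\in\mathcal P_{i,m}}\omega_i(f)\one_P$ form an allocation.
So $\beta$ is $|\nabla f|$-packed by Lemma \ref{lem-calc}(i). By H\"older's
inequality,
\begin{align*}
\sum_P\alpha_P^{p_1}w(P)
&\le\sum_{i,m}2^{(i+m\eta)p_1}2^{-m(1-\frac1\kappa)}
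\sum_{R\in\mathcal R_i}|R|\av{w^\kappa}_R^{\frac1\kappa}\\
&\lesssim\sum_i2^{ip_1}\int_{\Omega_i}M_\kappa(w)
\lesssim\int_{\R^n}|f|^{p_1}M_\kappa(w).
\end{align*}
This is \eqref{eq-alpha}.

\emph{Step 2: the estimate of $a_Q$.} Let
$d_Q(\tau):=|Q\cap\{f>\tau\}|/|Q|$. A best constant approximation is a median,
so $e_Q=\int_\R\min\{d_Q,1-d_Q\}\,d\tau$. Let $I_Q$ be the bounded interval of
all $\tau$ such that $2^{-n-1}<d_Q(\tau)<1-2^{-n-1}$. If $\tau\notin I_Q$, then
the numbers $d_P(\tau)$, $P\in\cD_1(Q)$, are all at most $\frac12$ or all at
least $\frac12$. Their mean is $d_Q(\tau)$. So such a level contributes equally
to $e_Q$ and to $(\E_1e)_Q$. It follows that $a_Q\le|I_Q|$.

Assume that $a_Q>0$, and choose $i$ with
$2^i<\sup_{\tau\in I_Q}|\tau|\le2^{i+1}$. Then
$|Q\cap\Omega_i|>2^{-n-1}|Q|$, so $Q$ lies in some $R\in\mathcal R_i$. By
\eqref{eq-coarea},
\begin{align*}
\ell_Q\av{g_i}_Q\gtrsim\int_{I_Q}\omega_i(\tau)\,d\tau
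\gtrsim2^{-i\epsilon}|I_Q|^{1+\epsilon}.
\end{align*}
Since $2^{-i}|I_Q|\le4$ and $t(1+\epsilon)\le1$, we deduce that
\begin{align}\label{eq-low}
2^{-i}a_Q\lesssim\left(2^{-i}|I_Q|\right)^{t(1+\epsilon)}
\lesssim\left(2^{-i}\ell_Q\av{g_i}_Q\right)^t.
\end{align}
In particular, $\av{g_i}_R>0$. Let $m\in\Z_+$ be the least integer with
$\av{g_i}_Q<2^{m+1}\av{g_i}_R$. Then $Q$ lies in some $P\in\mathcal P_{i,m}$
(with $P=R$ if $m=0$), and $\av{g_i}_Q\le2\av{g_i}_P$. Since
$t\epsilon\le1-t$, we have
\begin{align*}
(\alpha_Q^*)^{1-t}(\beta_Q^*)^t\ge\alpha_P^{1-t}\beta_P^t
\ge2^{i(1-t)}\av{g_i}_P^t\gtrsim2^{i(1-t)}\av{g_i}_Q^t.
\end{align*}
Combining this with \eqref{eq-low} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-osc}]
In each of the three cases we have families $\alpha$ and $\beta$ such that
\begin{align}\label{eq-ab}
a_Q\lesssim\ell_Q^{tk}(\alpha_Q^*)^{1-t}(\beta_Q^*)^t
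\quad\text{for all }Q\in\cD\text{ and }t\in\{s_0,s_1\}.
\end{align}
In case (i), take $\alpha:=a$, and $\beta$ from Lemma \ref{lem-high}. In case
(ii), take $\alpha:=a$ and $\beta_Q:=\av{|\nabla f|}_Q$, and use the Poincar\'e
inequality. In case (iii), take both families from Lemma \ref{lem-low}.

For $t\in\{s_0,s_1\}$, define $r_t\ge1$ by
$\frac1{r_t}:=\frac{1-t}{p_1}+\frac t{p_2}$. By \eqref{eq-range}, there is
$\delta>0$ such that $tk-n(\frac1{r_t}-\frac1q)_+\ge2\delta$ for both values of
$t$. Define
\begin{align*}
U_0^{p_1}:=\sup_{Q\in\cD}\one_Q\sum_{N\in\Z_+}2^{-N\delta}(\E_N\alpha^{p_1})_Q
\quad\text{and}\quad
V_0^{p_2}:=\sup_{Q\in\cD}\one_Q\sum_{N\in\Z_+}2^{-N\delta}(\E_N\beta^{p_2})_Q.
\end{align*}
We first prove \eqref{eq-osc} for $U_0$ and $V_0$. Fix $x\in Q$ with $U_0(x)$
and $V_0(x)$ finite. An ancestor of $P\in\cD_N(Q)$ either contains $Q$ or
belongs to $\cD_i(Q)$ for some $1\le i\le N$. Hence
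\begin{align*}
\left(\E_N(\alpha^*)^{p_1}\right)_Q
\le(\alpha_Q^*)^{p_1}+\sum_{i=1}^N(\E_i\alpha^{p_1})_Q
\le2^{N\delta+1}U_0(x)^{p_1}.
\end{align*}
The same holds for $\beta$, $p_2$, and $V_0$. Comparing the $\ell^q$ and
$\ell^{r_t}$ means of $2^{Nn}$ numbers, and then using \eqref{eq-ab} and
H\"older's inequality, we obtain
\begin{align}\label{eq-EN}
(\E_Na^q)_Q^{\frac1q}
&\le2^{Nn(\frac1{r_t}-\frac1q)_+}(\E_Na^{r_t})_Q^{\frac1{r_t}}\notag\\
&\lesssim2^{Nn(\frac1{r_t}-\frac1q)_+}(2^{-N}\ell_Q)^{tk}2^{N\delta}
U_0(x)^{1-t}V_0(x)^t
\le2^{-N\delta}\ell_Q^{tk}U_0(x)^{1-t}V_0(x)^t.
\end{align}
On the other hand, \eqref{eq-dec} and the inequalities of Minkowski and Jensen
give $(\E_Ne^q)_Q^{1/q}\le\sum_{N'\ge N}(\E_{N'}a^q)_Q^{1/q}$. Thus
$e_{Q,q}\le\sum_N(N+1)(\E_Na^q)_Q^{1/q}$, and \eqref{eq-EN} yields
\eqref{eq-osc} for $U_0$ and $V_0$.

It remains to bound $U_0$ and $V_0$. By Lemma \ref{lem-calc}, if $\beta$ is
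$g$-packed, then $\sum_N2^{-N\delta}\E_N\beta^p$ is $g^p$-packed. Hence
$V_0\lesssim M_{\Psi,p_2}(|\nabla^kf|)$ in cases (i) and (iii). For the same
reason, $U_0\lesssim M_{\Psi,p_1}(f)$ in cases (i) and (ii). We may use the same
$\Psi$ in both bounds after averaging two allocations.

For any constant $c$, we have $a_P\le\av{|f-c|}_P$, and so
$(\E_Na^{p_1})_Q\le\av{|f-c|^{p_1}}_Q$. This gives
$U_0\lesssim M^\sharp_{p_1}(f)$ in case (i). Jensen's inequality likewise gives
$V_0\lesssim M_{p_2}(|\nabla f|)$ in case (ii). Finally, in case (iii),
\eqref{eq-alpha} implies that
\begin{align*}
\int_{\R^n}U_0^{p_1}w
\le\sum_{N\in\Z_+}2^{-N\delta}\sum_{P\in\cD}\alpha_P^{p_1}|P|\av w_{P^{(N)}}
\lesssim\sum_{P\in\cD}\alpha_P^{p_1}\int_PM(w)
\lesssim\int_{\R^n}|f|^{p_1}M_\kappa(M(w)).
\end{align*}
On any cube $Q$, we have $M(w)\lesssim M(w\one_{3Q})+\inf_QM(w)$. Since $M$ is
bounded on $L^\kappa$, this shows that $M_\kappa(M(w))\lesssim M_\kappa(w)$. So
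$U_0$ satisfies \eqref{eq-U}, which completes the proof of Proposition
\ref{pro-osc}.
\end{proof}

\section{Proof of Theorem \ref{thm-norm}}\label{sec-norm}

We begin with sufficient conditions for admissibility. By Jensen's inequality,
$M_{\Psi,p}$ increases with $p$. So a $p$-admissible space is admissible.

\begin{proposition}\label{pro-adm}
Let $p\in[1,\infty)$. A BBF space $X$ is $p$-admissible under any one of the
following conditions:
\begin{enumerate}[{\rm(i)}]
\item $M_p$ is bounded on $X$;
\item $X^{1/p}$ is a BBF space and $M$ is bounded on $(X^{1/p})'$;
\item $X^{1/p}$ is a rearrangement invariant Banach function space.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $[M_{\Psi,p}(g)]^p=M_\Psi(|g|^p)$, we must bound $M_\Psi$ on $X^{1/p}$.
Under (i) and (ii), this follows from the first and the second inequality in
\eqref{eq-FS}, respectively. Next, $M_\Psi$ is sublinear and is a contraction on
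$L^1$ and on $L^\infty$. So the integral over $(0,\tau)$ of the decreasing
rearrangement of $M_\Psi(g)$ is at most that of $g$, for every $\tau>0$. Under
(iii), the Hardy--Littlewood--P\'olya principle
\cite[Chapter 2, Theorem 4.6]{BS88} then applies.
\end{proof}

\begin{lemma}\label{lem-space}
Let $X$ be a BBF space and $f\in X$.
\begin{enumerate}[{\rm(i)}]
\item If $X$ is admissible, then $M^\sharp(f)\not\equiv\infty$.
\item If $M$ is bounded on $X'$, then so is $M_\kappa$ for some
$\kappa\in(1,\infty)$, and $\fint_{B(0,R)}|f|\to0$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
An allocation with a single nonzero member gives
$\av{|f|}_Q\|\one_Q\|_X\lesssim\|f\|_X$ for $Q\in\DD$. Hence the averages of
$|f|$ over $B(0,R)$, $R\ge1$, are bounded. So $M(f)$ is finite almost
everywhere, which proves (i).

For (ii), we use the Rubio de Francia algorithm. Given $0\le w\in X'$, let
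$\widetilde w:=\sum_{m\in\Z_+}(2\|M\|)^{-m}M^m(w)$, where $\|M\|$ is the norm of
$M$ on $X'$. Then $w\le\widetilde w$, $\|\widetilde w\|_{X'}\le2\|w\|_{X'}$, and
$M(\widetilde w)\le2\|M\|\widetilde w$. The reverse H\"older inequality for
$A_1$ weights \cite[Section 7.2]{Gra14} gives $\kappa>1$, independent of $w$,
such that $M_\kappa(w)\le M_\kappa(\widetilde w)\lesssim\widetilde w$. So
$M_\kappa$ is bounded on $X'$. For $R\ge1$, we have
$\one_{B(0,R)}\lesssim R^{n/\kappa}M_\kappa(\one_{B(0,1)})$. Therefore
\begin{align*}
\fint_{B(0,R)}|f|\lesssim R^{-n}\|f\|_X\|\one_{B(0,R)}\|_{X'}
\lesssim R^{\frac n\kappa-n}\|f\|_X\to0. &\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem-UV}
Let $X$, $Y$, $k$, $p_1$, and $p_2$ satisfy the assumptions on the spaces in
Theorem \ref{thm-norm}{\rm(i)}, and let $q$, $s_0$, and $s_1$ be as in
Proposition \ref{pro-osc}. For any $f\in X\cap\dot W^{k,Y}$, there exist $U$ and
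$V$ that satisfy \eqref{eq-osc}, $\|U\|_X\lesssim\|f\|_X$, and
$\|V\|_Y\lesssim\|\nabla^kf\|_Y$.
\end{lemma}

\begin{proof}
If $k\ge2$, use Lemma \ref{lem-space}(i) and Proposition \ref{pro-osc}(i). If
$k=1$ and $M_{p_2}$ is bounded on $Y$, use Proposition \ref{pro-osc}(ii). In the
remaining case, apply Lemma \ref{lem-space}(ii) to $X^{1/p_1}$ and $|f|^{p_1}$,
and use Proposition \ref{pro-osc}(iii) with the resulting $\kappa$. By
\eqref{eq-U} and duality,
$\|U^{p_1}\|_{X^{1/p_1}}\lesssim\|\,|f|^{p_1}\|_{X^{1/p_1}}$.
\end{proof}

For the necessity, we cannot move test functions apart as in
\cite[Section 4]{HLYY26}, because the norms are not rearrangement invariant. We
keep them in place and let them oscillate at a frequency that depends on the
position. Oscillating test functions were also used in \cite{LRS23}.

\begin{proposition}\label{pro-nec}
Let $X$ and $Y$ be admissible, $Z$ a BBF space, $k\in\mathbb N$, $s\in(0,1)$,
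and $q\in[1,\infty)$. Assume that \eqref{eq-GN} holds for all
$f\in C_{\rm c}^\infty$, or that $s=j/k$ with $j\in\mathbb N$ and
\eqref{eq-GNint} holds for all $f\in C_{\rm c}^\infty$. Then
$X^{1-s}Y^s\hookrightarrow Z$.
\end{proposition}

\begin{proof}
We must show that, for all nonnegative $u\in X$ and $v\in Y$,
\begin{align}\label{eq-uv}
\|u^{1-s}v^s\|_Z\lesssim\|u\|_X^{1-s}\|v\|_Y^s.
\end{align}
First let $u=\sum_iu_i\one_{Q_i}$ and $v=\sum_iv_i\one_{Q_i}$, with finitely
many disjoint cubes $Q_i$ and with $u_i,v_i>0$. Let $K_i$ be a compact subset of
the interior of $Q_i$. Choose $\eta_i\in C_{\rm c}^\infty$ with
$0\le\eta_i\le\one_{Q_i}$ and $\eta_i=1$ near $K_i$. Put
$r_i:=(u_i/v_i)^{1/k}$ and, for $\varepsilon>0$,
\begin{align*}
f_\varepsilon(x):=\sum_iu_i\eta_i(x)\cos\left(\frac{x_1}{\varepsilon r_i}\right).
\end{align*}
Then $|f_\varepsilon|\le u$. By the Leibniz rule,
$|\nabla^kf_\varepsilon|\le2\varepsilon^{-k}v$ for all sufficiently small
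$\varepsilon$.

For $y,\tau\in\R$, we have
$|\Delta_\tau^k\cos(y)|=|2\sin\frac\tau2|^k|\cos(y+k\frac{\tau+\pi}2)|$. So the
function
\begin{align*}
y\mapsto\int_{|h|<1}|\Delta^k_{h_1}\cos(y)|^q|h|^{-n-skq}\,dh
\end{align*}
is continuous, periodic, and positive. It is therefore bounded below by some
$c_0^q>0$ that depends only on $n$, $k$, $s$, and $q$. Let $x\in K_i$ and let
$\varepsilon$ be small. Integrating only over $|h|<\varepsilon r_i$, we obtain
\begin{align*}
\fD^{s,k}_q(f_\varepsilon)(x)\ge c_0u_i(\varepsilon r_i)^{-sk}
=c_0\varepsilon^{-sk}u_i^{1-s}v_i^s.
\end{align*}
In the integer case, let $\widetilde f_\varepsilon$ be defined with the sine in
place of the cosine. It has the same upper bounds, and
$|\nabla^jf_\varepsilon|+|\nabla^j\widetilde f_\varepsilon|
\ge\varepsilon^{-sk}u_i^{1-s}v_i^s$ on $K_i$. In both cases the powers of
$\varepsilon$ cancel in the assumed inequality, and we get
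\begin{align*}
\left\|u^{1-s}v^s\one_{\bigcup_iK_i}\right\|_Z\lesssim\|u\|_X^{1-s}\|v\|_Y^s.
\end{align*}
The constant does not depend on the sets $K_i$. Letting them increase to the
interiors of the cubes proves \eqref{eq-uv} for such $u$ and $v$.

In general, consider the standard dyadic cubes $Q\subset[-2^m,2^m)^n$ of edge
length $2^{-m}$ on which both $\av u_Q$ and $\av v_Q$ are positive. Let
$u^{(m)}:=\sum_Q\av u_Q\one_Q$ and $v^{(m)}:=\sum_Q\av v_Q\one_Q$, with the sums
over these cubes. The cubes are disjoint, so admissibility gives
$\|u^{(m)}\|_X\lesssim\|u\|_X$ and $\|v^{(m)}\|_Y\lesssim\|v\|_Y$. Moreover,
$(u^{(m)})^{1-s}(v^{(m)})^s\to u^{1-s}v^s$ almost everywhere. Fatou's lemma in
$Z$ now gives \eqref{eq-uv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-norm}]
The embeddings are necessary by Proposition \ref{pro-nec}. In (iii) we apply it
with the admissible space $X=L^\infty$, using
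$L^\infty\hookrightarrow{\rm BMO}$ and $(L^\infty)^{1-s}Y^s=Y^{1/s}$.

We turn to the sufficiency. For (i), choose $s_0<s<s_1$ satisfying
\eqref{eq-range}, and take $U$ and $V$ from Lemma \ref{lem-UV}. By
\eqref{eq-tel} and \eqref{eq-sum},
\begin{align*}
\left\|\fD^{s,k}_q(f)\right\|_{X^{1-s}Y^s}\lesssim\|U\|_X^{1-s}\|V\|_Y^s
\lesssim\|f\|_X^{1-s}\|\nabla^kf\|_Y^s.
\end{align*}
Part (ii) follows in the same way from \eqref{eq-pointint} and Lemma
\ref{lem-space}(i). For (iii), choose $p_1$ so large that \eqref{eq-range}
holds. Then use \eqref{eq-point} and the John--Nirenberg estimate
$\|M_{p_1}^\sharp(f)\|_{L^\infty}\lesssim\|f\|_{\rm BMO}$. This completes the
proof of Theorem \ref{thm-norm}.
\end{proof}

\section{Proof of Theorem \ref{thm-test}}\label{sec-test}

Throughout this section, $M$ is bounded on $X'$ and on $Y'$, and we fix
$0<s_0<\theta<s_1<1$. The next proposition converts a pointwise bound of the
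form \eqref{eq-osc} into a bound for $\cN$.

\begin{proposition}\label{pro-split}
Assume statement {\rm(ii)} of Theorem \ref{thm-test}. Let $U\in X$ and $V\in Y$
be nonnegative, and let $\{c_I\}$ be finitely supported. Suppose that
$|c_I|\le\ell_I^{tk}U^{1-t}V^t$ almost everywhere on $I$, for all $I$ and
$t\in\{s_0,s_1\}$. Then
$\cN(\sum_Ic_I\varphi_I)\lesssim\|U\|_X^{1-\theta}\|V\|_Y^\theta$.
\end{proposition}

\begin{proof}
For $m\in\Z$, let
\begin{align*}
F_I^m:=\left\{x\in I:2^{mk}U(x)\le\ell_I^kV(x)<2^{(m+1)k}U(x)\right\}
\quad\text{and}\quad
c_I^m:=c_I\frac{|F_I^m|}{|I|}.
\end{align*}
If $c_I\ne0$, then $U$ and $V$ are positive and finite almost everywhere on $I$.
So $\sum_mc_I^m=c_I$. For fixed $m$ and $x$, the condition $x\in F_I^m$
determines $\ell_I$. Hence $\sum_I\one_{F_I^m}\le2^n$. Moreover, almost
everywhere on $F_I^m$,
\begin{align*}
|c_I|\lesssim2^{mkt}U
\quad\text{and}\quad
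\ell_I^{-k}|c_I|\lesssim2^{mk(t-1)}V.
\end{align*}
Consequently, for every $w\ge0$,
\begin{align*}
\int_{\R^n}\sum_I|c_I^m|\one_Iw=\sum_I|c_I|\,|F_I^m|\av w_I
\le\sum_I\int_{F_I^m}|c_I|M(w)\lesssim2^{mkt}\int_{\R^n}UM(w).
\end{align*}
By duality, $\|\sum_I|c_I^m|\one_I\|_X\lesssim2^{mkt}\|U\|_X$. In the same way,
$\|\sum_I\ell_I^{-k}|c_I^m|\one_I\|_Y\lesssim2^{mk(t-1)}\|V\|_Y$. Statement (ii)
therefore gives
\begin{align*}
\cN\left(\sum_Ic_I^m\varphi_I\right)
\lesssim2^{mk(t-\theta)}\|U\|_X^{1-\theta}\|V\|_Y^\theta.
\end{align*}
Take $t=s_0$ for $m\ge0$ and $t=s_1$ for $m<0$. The bounds are then summable in
$m$, and we conclude by the subadditivity and the lower semicontinuity of $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-test}]
For each $I$, choose $\widehat I\in\DD$ that contains $I$ and the support of
$\varphi_I$, with $\ell_{\widehat I}\sim\ell_I$.

(i)$\Rightarrow$(ii). The function $f=\sum_Ic_I\varphi_I$ satisfies
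$|f|\lesssim\sum_I|c_I|\one_{\widehat I}$ and
$|\nabla^kf|\lesssim\sum_I\ell_I^{-k}|c_I|\one_{\widehat I}$. Since
$w(\widehat I)\lesssim\int_IM(w)$, duality allows us to replace $\widehat I$ by
$I$ in the norms of these two sums.

(ii)$\Leftrightarrow$(iii). Clearly (iii) implies (ii). For the converse, apply
Proposition \ref{pro-split} with $U:=\sup_I|c_I|\one_I$ and
$V:=\sup_I\ell_I^{-k}|c_I|\one_I$.

(ii)$\Rightarrow$(i). Let $f\in X\cap\dot W^{k,Y}$ and
$c_I:=|I|^{-1}\int f\varphi_I$. By Proposition \ref{pro-adm}(ii), Lemma
\ref{lem-UV} applies with $p_1=p_2=q=1$. Let $U$ and $V$ be the functions it
provides. Since $\varphi_I$ annihilates $\pi_{\widehat I}$, we have
\begin{align*}
|c_I|\lesssim e_{\widehat I}\lesssim\ell_I^{tk}U^{1-t}V^t
\quad\text{on }I,\text{ for }t\in\{s_0,s_1\}.
\end{align*}
By Proposition \ref{pro-split}, for any finite set $\Lambda$ of indices,
\begin{align}\label{eq-partial}
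\cN\left(\sum_{I\in\Lambda}c_I\varphi_I\right)
\lesssim\|f\|_X^{1-\theta}\|\nabla^kf\|_Y^\theta.
\end{align}
Let $\Pi_m$ be the multiresolution projection at scale $2^{-m}$. Its kernel is
bounded by $C2^{mn}\one_{\{|x-y|\le C2^{-m}\}}$ and reproduces constants. So, as
$m\to\infty$, we have $\Pi_mf\to f$ in $L^1_\loc$. By Lemma \ref{lem-space}(ii),
we also have $\Pi_{-m}f\to0$ locally uniformly. Let $\Lambda_m$ consist of all
$I$ such that $2^{-m}<\ell_I\le2^m$ and $\widehat I$ meets $B(0,m)$. On
$B(0,m)$, the sum $\sum_{I\in\Lambda_m}c_I\varphi_I$ equals $\Pi_mf-\Pi_{-m}f$.
These sums therefore converge to $f$ in $L^1_\loc$, and (i) follows from
\eqref{eq-partial}. This completes the proof of Theorem \ref{thm-test}.
\end{proof}

\section{Sharpness of Assumptions in Theorems \ref{thm-point} and
\ref{thm-norm}}\label{sec-sharp}

We first consider \eqref{eq-range}. Let $\phi\in C_{\rm c}^\infty(B(0,2))$ equal
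$1$ on $B(0,1)$. Integrating only over those $h$ with $x+kh\in B(0,1)$ gives, as
in \cite[Lemma 5.1]{HLYY26},
\begin{align}\label{eq-tail}
\fD^{s,k}_q(\phi)(x)\gtrsim|x|^{-\frac nq-sk}\quad\text{for }|x|\ge4k.
\end{align}
So, for the $p_i$-admissible spaces $X=L^{p_1}$ and $Y=L^{p_2}$, inequality
\eqref{eq-GN} with $Z=X^{1-s}Y^s$ fails whenever \eqref{eq-range} does. For
other spaces the true range can be larger; see Theorem \ref{thm-exact}.

Next, the case $k=1$ is genuinely different. The following example is known for
$q=1/s$; see \cite{BM18}.

\begin{proposition}\label{pro-k1}
Let $s\in(0,1)$ and $q\in[1,\infty)$. Inequality \eqref{eq-GN} fails for $k=1$,
the admissible spaces $X=L^\infty$ and $Y=L^1$, and $Z=X^{1-s}Y^s=L^{1/s}$. In
particular, Theorem \ref{thm-point} does not extend to $k=1$, and the additional
assumption in Theorem \ref{thm-norm}{\rm(i)} cannot be dropped.
\end{proposition}

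\begin{proof}
Let $Q$ be the unit cube. The mollifications of $\one_Q$ are bounded in
$L^\infty$, and their gradients are bounded in $L^1$. By Fatou's lemma,
\eqref{eq-GN} would imply that $\fD^{s,1}_q(\one_Q)\in L^{1/s}$. However,
$\fD^{s,1}_q(\one_Q)(x)\gtrsim{\rm dist}(x,\partial Q)^{-s}$ for $x\in Q$, and
this function is not in $L^{1/s}(Q)$. The last assertions follow by taking
$p_1=p_2=q=1$.
\end{proof}

Finally, some condition on the spaces is needed.

\begin{proposition}\label{pro-nohyp}
Let $1\le j<k$. There exists a BBF space $X$ such that \eqref{eq-GNint} fails
for $Y=Z=X$.
\end{proposition}

\begin{proof}
Let $z_m:=(10m,0,\dots,0)$,
$w:=1+\sum_{m\in\mathbb N}m^{n+1}\one_{B(z_m,1/m)}$, and $X:=L^1(w)$. Let
$f_m:=g(\cdot-z_m)$, where $g(x):=x_1^j\phi(x)$. Then
$\|\partial_1^jf_m\|_X\gtrsim m$, whereas $\|f_m\|_X\lesssim1$ and
$\|\nabla^kf_m\|_X\lesssim1$.
\end{proof}

\section{Applications to Specific Function Spaces}\label{sec-app}

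\subsection{Weighted Lebesgue Spaces}

A weight is a locally integrable function that is positive almost everywhere.
For a weight $u$, a positive measurable function $v$, and $r\in[1,\infty)$, the
two-weight Muckenhoupt constant is
\begin{align*}
[u,v]_r:=\sup_Q\av u_Q\av{v^{-\frac1{r-1}}}_Q^{r-1},
\end{align*}
where the last factor is $\|v^{-1}\|_{L^\infty(Q)}$ if $r=1$. Thus $w\in A_r$
means that $[w,w]_r<\infty$. Given $r_1,r_2\in[1,\infty)$ and $s\in(0,1)$, we
define $r$ and $\lambda\in(0,1)$ by
\begin{align*}
\frac1r:=\frac{1-s}{r_1}+\frac s{r_2}
\quad\text{and}\quad\lambda:=\frac{r(1-s)}{r_1}.
\end{align*}

\begin{theorem}\label{thm-two}
Let $k\ge2$, $s\in(0,1)$, and $q\in[1,\infty)$ satisfy $n(1-\frac1q)<sk$. Let
$[u_i,v_i]_{r_i}<\infty$ for $i\in\{1,2\}$, and let
$u:=u_1^\lambda u_2^{1-\lambda}$. Then, for any
$f\in W^{k,1}_\loc\cap L^{r_1}(v_1)$,
\begin{align*}
\left\|\fD^{s,k}_q(f)\right\|_{L^r(u)}\le
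C[u_1,v_1]_{r_1}^{\frac{1-s}{r_1}}[u_2,v_2]_{r_2}^{\frac s{r_2}}
\|f\|_{L^{r_1}(v_1)}^{1-s}\|\nabla^kf\|_{L^{r_2}(v_2)}^s,
\end{align*}
where $C$ depends only on $n$, $k$, $s$, and $q$. If $s=j/k$ with
$j\in\mathbb N$, then the same holds with $\nabla^jf$ in place of
$\fD^{s,k}_q(f)$.
\end{theorem}

\begin{proof}
By H\"older's inequality,
$u_i(Q)\av{|g|}_Q^{r_i}\le[u_i,v_i]_{r_i}\int_Q|g|^{r_i}v_i$ for any cube $Q$
and any $g$. In particular, $M^\sharp(f)\not\equiv\infty$. Applying this
inequality to $\psi_Qg$ and summing over $Q$, we find that
\begin{align*}
\|M_\Psi(g)\|_{L^{r_i}(u_i)}^{r_i}
\le\sum_{Q\in\DD}u_i(Q)\av{\psi_Q|g|}_Q^{r_i}
\le[u_i,v_i]_{r_i}\|g\|_{L^{r_i}(v_i)}^{r_i}.
\end{align*}
Now use Theorem \ref{thm-point} with $p_1=p_2=1$, and H\"older's inequality.
\end{proof}

\begin{remark}
The condition $[u,v]_r<\infty$ does not imply that $M$ maps $L^r(v)$ into
$L^r(u)$, even when $r>1$; see \cite{MW76}. Since $[u,M(u)]_1\le1$, Theorem
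\ref{thm-two} contains the Fefferman--Stein type inequality
\begin{align*}
\int_{\R^n}|\nabla^jf|u_1^{1-\frac jk}u_2^{\frac jk}\lesssim
\left[\int_{\R^n}|f|M(u_1)\right]^{1-\frac jk}
\left[\int_{\R^n}|\nabla^kf|M(u_2)\right]^{\frac jk}
\end{align*}
for arbitrary weights $u_1$ and $u_2$. For two-weight fractional Poincar\'e
inequalities on cubes, see \cite{LW26}.
\end{remark}

For Muckenhoupt weights and $q\ge r$, we can find the exact range of validity.
The case $q=r$ is that of the weighted Gagliardo seminorm.

\begin{theorem}\label{thm-exact}
Let $k\in\mathbb N$, $s\in(0,1)$, and $q\in[r,\infty)$. Let $w_i\in A_{r_i}$ for
$i\in\{1,2\}$, and let $w:=w_1^\lambda w_2^{1-\lambda}$. Then \eqref{eq-GN}
holds for $X=L^{r_1}(w_1)$, $Y=L^{r_2}(w_2)$, and $Z=L^r(w)$ if and only if
there exists $d<r(\frac nq+sk)$ such that
\begin{align}\label{eq-growth}
w(2^NQ)\lesssim2^{Nd}w(Q)\quad\text{for all cubes }Q\text{ and all }N\in\Z_+.
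\end{align}
\end{theorem}

\begin{proof}
Assume \eqref{eq-growth}. The operator $M$ is bounded on $X'$ and on $Y'$, by
Muckenhoupt's theorem if $r_i>1$ and by the definition of $A_1$ if $r_i=1$. Let
$S:=\sum_{Q\in\DD}\ell_Q^{-sk}e_Q\one_Q$. Apply Lemma \ref{lem-UV} and
\eqref{eq-sum} with all three of their exponents $p_1$, $p_2$, and $q$ equal to
one. With H\"older's inequality, this gives
$\|S\|_Z\lesssim\|f\|_X^{1-s}\|\nabla^kf\|_Y^s$.

By the first inequality in \eqref{eq-tel} and Minkowski's inequality,
\begin{align*}
\fD^{s,k}_q(f)\lesssim S+\sum_{N\in\Z_+}2^{-N(\frac nq+sk)}S_N,
\quad\text{where}\quad
S_N:=\left[\sum_{P\in\DD}\left(\ell_P^{-sk}e_P\right)^q\one_{P^{(N)}}\right]^{\frac1q}.
\end{align*}
Since $1\le r\le q$ and $P^{(N)}\subset2^{N+1}P$, we have
\begin{align*}
\|S_N\|_Z^r\le\sum_P\left(\ell_P^{-sk}e_P\right)^rw(P^{(N)})
\lesssim2^{Nd}\sum_P\left(\ell_P^{-sk}e_P\right)^rw(P)\le2^{Nd}\|S\|_Z^r.
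\end{align*}
Summing over $N$ proves \eqref{eq-GN}.

Conversely, assume \eqref{eq-GN}, and put $\mu:=r(\frac nq+sk)$. Let $Q$ be a
cube with center $x_Q$. Each $w_i$ is doubling and satisfies the reverse Jensen
inequality $\av{w_i}_Q\lesssim\exp\av{\log w_i}_Q$; see
\cite[Chapter 7]{Gra14}. Hence
\begin{align*}
w(8kQ)\le w_1(8kQ)^\lambda w_2(8kQ)^{1-\lambda}
\lesssim|Q|\exp\av{\log w}_Q\le w(Q).
\end{align*}
Apply \eqref{eq-GN} to $\phi((\cdot-x_Q)/\ell_Q)$, and use \eqref{eq-tail}
together with the last display. We obtain
\begin{align*}
\sum_{N\in\Z_+}2^{-N\mu}w(2^NQ)\lesssim
\int_{\R^n}\left(1+\frac{|x-x_Q|}{\ell_Q}\right)^{-\mu}w(x)\,dx\lesssim w(Q).
\end{align*}
Let $T_m:=\sum_{N\ge m}2^{-N\mu}w(2^NQ)$. The same estimate for the cube $2^mQ$
says that $T_m\le C(T_m-T_{m+1})$, with $C>1$ independent of $Q$ and $m$. So
\begin{align*}
2^{-m\mu}w(2^mQ)\le T_m\le(1-C^{-1})^mT_0\lesssim(1-C^{-1})^mw(Q).
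\end{align*}
This is \eqref{eq-growth} with some $d<\mu$.
\end{proof}

For example, let $r_1=r_2=q=r>1$ and $w_1=w_2=|x_1|^b$ with $0\le b<r-1$. The
least $d$ in \eqref{eq-growth} is $n+b$, so the inequality holds exactly when
$b<skr$. The index condition of \cite[Theorem 1.9]{HLYY26} requires $nb<skr$.

\subsection{Morrey and Variable Lebesgue Spaces}

{\bf Morrey spaces.}\quad For $1\le p\le u<\infty$, let
$\|f\|_{\mathcal M^u_p}:=\sup_Q|Q|^{1/u}\av{|f|^p}_Q^{1/p}$. Then
$(\mathcal M^u_p)^{1/p}=\mathcal M_1^{u/p}=:W$, and $M$ is bounded on $W'$.
Indeed, consider a linearization $T(g):=\sum_Q\av g_Q\one_{E_Q}$ of $M$, with
finitely many disjoint sets $E_Q\subset Q$. For any $g\ge0$ and any cube $R$,
\begin{align*}
\int_RT^*(g)\le\int_{\R^n}gM(\one_R)
\lesssim\sum_{N\in\Z_+}2^{-Nn}\int_{2^NR}g\lesssim|R|^{1-\frac pu}\|g\|_W.
\end{align*}
So the adjoints $T^*$ are uniformly bounded on $W$. The claim follows by duality
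and the Fatou property.

Theorem \ref{thm-norm} thus applies to $X=\mathcal M_{p_1}^{u_1}$ and
$Y=\mathcal M_{p_2}^{u_2}$, for all $k\in\mathbb N$ and all
$1\le p_i\le u_i<\infty$ under \eqref{eq-range}. It identifies $X^{1-s}Y^s$ as
the smallest target lattice. When $p_1/u_1\ne p_2/u_2$, this product is strictly
smaller than the Morrey space with the interpolated exponents; see
\cite[Theorem 2.5]{YSY15}. In that case the Morrey space is therefore not the
optimal target.

\medskip
{\bf Variable Lebesgue spaces.}\quad For $i\in\{1,2\}$, let
$r_i(\cdot):\R^n\to[1,\infty)$ be bounded and globally log-H\"older continuous,
and let $p_i:=\inf r_i(\cdot)\ge1$. The conjugate exponent of $r_i(\cdot)/p_i$
is bounded away from $1$. So $M$ is bounded on $(L^{r_i(\cdot)/p_i})'$ by
\cite[Theorem 4.3.8]{DHHR11}. Under \eqref{eq-range}, Theorem \ref{thm-norm} and
H\"older's inequality give, for every $k\in\mathbb N$,
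\begin{align*}
\left\|\fD^{s,k}_q(f)\right\|_{L^{r(\cdot)}}\lesssim
\|f\|_{L^{r_1(\cdot)}}^{1-s}\|\nabla^kf\|_{L^{r_2(\cdot)}}^s,
\qquad\frac1{r(\cdot)}=\frac{1-s}{r_1(\cdot)}+\frac s{r_2(\cdot)}.
\end{align*}
The same holds for $\nabla^jf$ when $s=j/k$. Both exponents may attain the value
one. For $\nabla^jf$ and exponents bounded away from one, see \cite{KC09}.

\subsection{Further Function Spaces}

Let $Y$ be any BBF space such that $M$ is bounded on $Y'$. Let
$q_1\in[1,\infty)$, $s\in(0,1)$, and $\frac1q:=\frac{1-s}{q_1}+s$. Then
\eqref{eq-range} holds with $k=1$, $p_1=q_1$, and $p_2=1$. Applying Theorem
\ref{thm-norm}(i) with $X=Y^{q_1}$, we obtain, for any
$f\in Y^{q_1}\cap\dot W^{1,Y}$,
\begin{align*}
\left\|\fD^{s,1}_q(f)\right\|_{Y^q}\lesssim
\|f\|_{Y^{q_1}}^{1-s}\|\nabla f\|_Y^s.
\end{align*}
This inequality was proved in \cite[Remark 1.10(iii)]{HLYY26} when the lower
Boyd index of $Y$ exceeds one, as a non-endpoint answer to the question in
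\cite[Remark 4.14(iii)]{DLYYZ23}. The version above includes the endpoint.

\end{document}
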